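\documentclass[11pt,reqno]{article}
\usepackage{fullpage,enumerate,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{assumption}[thm]{Assumptions}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\eps{\varepsilon}
\def\g{\mathfrak{g}}
\def\s{\mathfrak{s}}
\DeclareMathOperator{\gff}{GFF}
\DeclareMathOperator{\supp}{supp}

\title{One harmonic coupling suffices to characterise the GFF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berestycki, Powell and Ray proved that a conformally invariant planar field with zero boundary conditions, $(1+\eps)$ moments and the domain Markov property is a multiple of the Gaussian free field. We show that the independence in the Markov property can be dropped. Suppose only that, for a \emph{single} pair of domains $D'\subsetneq D$, the two fields can be coupled so that their difference is harmonic in $D'$. Then, with no moment assumption, the field is a Gaussian free field multiplied by an independent random constant. This holds for every pair except those in which a Riemann map of $D$ takes $D'$ to a round disc, and for those pairs it is false. The key idea is that one coupling generates enough symmetry for independence to emerge, as it does in de Finetti's theorem.
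\end{abstract}

\section{Introduction}

The planar \textbf{Gaussian free field} (GFF) is conformally invariant and has the \textbf{domain Markov property}. For a family of fields $(h^D)_D$ and a pair of domains $D'\subset D$, this property says that
\begin{equation}\label{eq:dmp}
h^D=h_D^{D'}+\varphi_D^{D'},
\end{equation}
where $h_D^{D'}$ has the law of $h^{D'}$ in $D'$ and vanishes outside $D'$, the field $\varphi_D^{D'}$ is harmonic in $D'$, and the two terms are \emph{independent}.

Berestycki, Powell and Ray \cite{BPR20} showed that conformal invariance and \eqref{eq:dmp}, assumed for all Jordan subdomains, characterise the GFF among fields with zero boundary conditions and four moments. In \cite{BPR21} they lowered four to $1+\eps$, and asked which moments are really needed. Aru and Powell \cite{AP} gave a characterisation in all dimensions, based on four moments and on \eqref{eq:dmp} for all balls, with scaling in place of conformal invariance. Aru and Woessner \cite{AW}, also with four moments, replaced independence by conditions on the conditional mean and variance in every ball. The last two results assume less symmetry than we do, and are not contained in ours.

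All four results assume something about the conditional law of the field inside a subdomain given the field outside, for a continuum of subdomains. In this article we make no assumption of that kind.

Domains are always simply connected and different from $\C$. We write $B(x,r)$ for an open disc and $\D=B(0,1)$. A pair $D'\subsetneq D$ is called \textbf{round} if a conformal map of $D$ onto $\D$ takes $D'$ onto a Euclidean disc. For example, a half disc in a disc and a slit disc in a disc are pairs which are not round. For each domain $D$, let $\Gamma^D$ be the law of a real process $(h^D,\phi)_{\phi\in C_c^\infty(D)}$ that is linear in $\phi$.

\begin{assumption}\label{ass} We consider the following conditions.
\begin{enumerate}[(i)]
\item \textbf{(Continuity)} If $\phi_n\to\phi$ in $C_c^\infty(D)$, then $(h^D,\phi_n)\to(h^D,\phi)$ in probability.
\item \textbf{(Dirichlet boundary conditions)} We have $(h^\D,\phi_n)\to0$ in probability for some sequence of non-negative radial test functions of mass one whose supports leave every compact subset of $\D$.
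\item \textbf{(Conformal invariance)} If $f:D\to\tilde D$ is a conformal bijection, then the process $(h^{\tilde D},|(f^{-1})'|^2\,\phi\circ f^{-1})_{\phi\in C_c^\infty(D)}$ has law $\Gamma^D$.
\item \textbf{(One harmonic coupling)} For some pair $D'\subsetneq D$ which is not round, there is a coupling of $h^D$ and $h^{D'}$ in which $h^D-h^{D'}$ is a.s.\ a harmonic function in $D'$.
\end{enumerate}
\end{assumption}

Conditions (i)--(iii) follow from the assumptions of \cite{BPR21}, and there is no moment condition. The main change is (iv). It concerns one pair, it allows any dependence between $h^{D'}$ and the harmonic function, and it says nothing about the field outside $D'$.

\begin{defn}
The GFF $h^D_{\gff}$ is the centred Gaussian field whose covariance kernel is the Dirichlet Green function $G_D$ of $-\Delta$. For $c_+,c_-\ge0$, the \textbf{$1$-stable white noise} $Z$ with parameters $c_\pm$ is the field with
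\[
\E[e^{i(Z,\phi)}]=\exp\Big(-\frac\pi2(c_++c_-)\int|\phi|-i(c_+-c_-)\int\phi\log|\phi|\Big).
\]
\end{defn}

Up to an additive constant, $Z$ is the compensated sum of the masses $a\delta_x$ over a Poisson process on $\C\times(\R\setminus\{0\})$ with intensity
\begin{equation}\label{eq:intensity}
(c_+\mathbf 1_{a>0}+c_-\mathbf 1_{a<0})\,a^{-2}\,dx\,da.
\end{equation}
Most of our work goes into the following statement, which needs no boundary condition.

\begin{prop}\label{prop:main}
Assume (i) and (iii). Then the following are equivalent:
\begin{enumerate}[(1)]
\item condition (iv) holds;
\item a harmonic coupling exists for every pair $D'\subset D$;
\item for every $D$, on a suitable probability space, $h^D=\sigma h^D_{\gff}+Z+u$. Here $\sigma,c_+,c_-\ge0$ are random; given these, $h^D_{\gff}$ and $Z$ are an independent GFF and $1$-stable white noise with parameters $c_\pm$; and $u$ is a random harmonic function, not necessarily independent of the rest.
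\end{enumerate}
\end{prop}

From this we deduce our main result.

\begin{thm}\label{thm:main}
The laws $(\Gamma^D)_D$ satisfy Assumptions \ref{ass} if and only if there is a random variable $\sigma\ge0$ such that, for every $D$, we have $h^D=\sigma h^D_{\gff}$ in law, with $h^D_{\gff}$ independent of $\sigma$.
\end{thm}

So the only role of independence in \cite{BPR20,BPR21} is to make $\sigma$ deterministic. When independence is assumed, any one pair will do.

\begin{corollary}\label{cor:dmp}
Assume (i)--(iii), and that the domain Markov property \eqref{eq:dmp} holds for one pair $D'\subsetneq D$, round or not. Then there is a constant $\sigma\ge0$ such that $h^D=\sigma h^D_{\gff}$ in law for every $D$.
\end{corollary}

Without independence, the restriction on the pair in (iv) is exactly the right one.

\begin{prop}\label{prop:round}
There is a family of centred, square integrable fields which satisfies (i)--(iii) and has a harmonic coupling for every round pair, but is not of the form in Theorem \ref{thm:main}.
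\end{prop}

\paragraph{Proof idea:} The proofs in \cite{BPR20,BPR21} study averages of the field along nested curves, which have independent increments by \eqref{eq:dmp}. We have no such process to start from, and work instead with $\xi=\Delta h$.

\emph{Creating independence.} By (iii) and (iv), the law of $\xi$ is invariant under the automorphisms of $\D$ and under one further univalent map. We show that it is then invariant under the flow of every polynomial vector field. By Runge's theorem, such flows can move one region far away while keeping another almost fixed. This use of flows is familiar from Anders\'en--Lempert theory \cite{FR}. As in the theorems of de Finetti and Ryll-Nardzewski (see \cite{Kal05}), it follows that the two sides of any line are conditionally independent.

\emph{Identifying the noise.} It remains to classify the M\"obius invariant random distributions with this independence. They are close to the fields with independent values at every point of \cite{GV}. Being large in two separate places is much less likely than being large in one, so a large value of $\xi$ comes from one point. This lets us double the number of finite moments repeatedly, unless $\xi$ has true point singularities. (A different moment doubling argument appears in \cite[Section 4]{BPR21}.) We show that the only possible singularities are multiples of $\Delta\delta_x$. We then remove them, as in the L\'evy--It\^o decomposition, and prove that what remains is Gaussian.

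\begin{remark}
The law of $\sigma$ in Theorem \ref{thm:main} is arbitrary. Taking $\sigma^2$ to be positive $(\alpha/2)$-stable gives a symmetric $\alpha$-stable field satisfying Assumptions \ref{ass}, for each $\alpha\in(0,2)$. By the theorem, it is the only one up to a constant factor. By Corollary \ref{cor:dmp}, it satisfies \eqref{eq:dmp} for no pair $D'\subsetneq D$.
\end{remark}

\begin{question}
Can one describe all the fields that satisfy (i)--(iii) and have harmonic couplings for round pairs?
\end{question}

\section{Some elementary results and estimates}

\subsection{Random distributions}

By Minlos' theorem \cite{Fer,GV}, a linear process indexed by test functions which is continuous in the sense of (i) has a version that is a random distribution. We always use such versions. Distributions form a standard Borel space, so regular conditional laws exist. In particular, if $\Delta h$ and $\Delta h'$ have the same law, then $h$ and $h'$ can be coupled so that $\Delta h=\Delta h'$, and $h-h'$ is then harmonic by Weyl's lemma. Events of the form ``there is a point $x$ such that\dots'' will be projections of Borel sets, and so are measurable for the completed $\sigma$-algebras.

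\begin{defn}
A random distribution $\xi$ on $\C$ is a \textbf{M\"obius noise} if:
\begin{enumerate}[(a)]
\item $\xi(g\circ S^{-1})$ has the law of $\xi(g)$ whenever $B$ is a disc, $g\in C_c^\infty(B)$, and $S$ is a M\"obius map with no pole in $B$;
\item the restrictions of $\xi$ to the two open half planes bounded by any line are independent.
\end{enumerate}
\end{defn}

By (b), the restrictions of $\xi$ to two disjoint discs are independent. Cutting along lines one at a time shows that its restrictions to the open squares of a grid are mutually independent.

\subsection{A priori moment bounds}

Given an integer $m$, set
\[
\|g\|_r=\max_{i\le m}r^i\|\nabla^ig\|_\infty,\qquad N(y,r)=\sup\{|\xi(g)|:g\in C_c^\infty(B(y,r)),\ \|g\|_r\le1\}.
\]
For a M\"obius noise, every $N(y,r)$ has the law of $N:=N(0,1)$. If $\supp g$ is covered by boundedly many discs $B(y_i,r_i/2)$ with $r_i$ comparable to $r$, then a partition of unity gives
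\begin{equation}\label{eq:cover}
|\xi(g)|\le C\|g\|_r\max_iN(y_i,r_i).
\end{equation}
We call $\alpha>0$ \textbf{admissible} if $\P(N>R)=O(R^{-\alpha})$ as $R\to\infty$.

\begin{lemma}\label{lem:apriori}
For every M\"obius noise there is an $\alpha>0$ which is admissible for all large $m$.
\end{lemma}

\begin{proof}
Let $\tilde\xi=\xi-\xi'$, with $\xi'$ an independent copy of $\xi$, and let $\tilde M(g)=\E[e^{i\tilde\xi(g)}]\in[0,1]$. By continuity there are $m_0\ge1$ and $\delta>0$ such that $\tilde M(g)\ge1/2$ for all $g\in C_c^\infty(B(0,2))$ with $\|g\|_{C^{m_0}}\le\delta$.

Take any $g\in C_c^\infty(B(0,2))$. Divide the unit square into $n^2$ equal squares, and place in each a copy of $g$ shrunk by the factor $4n$. Considering the sum of these copies gives $\tilde M(g)^{n^2}\ge1/2$ whenever $(4n)^{m_0}\|g\|_{C^{m_0}}\le\delta$. Thus $1-\tilde M(g)\le C\|g\|_{C^{m_0}}^{2/m_0}$. With $\alpha=1/m_0$, the usual bound on tails by characteristic functions gives $\E|\tilde\xi(g)|^\alpha\le C\|g\|^\alpha_{C^{m_0}}$.

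Now expand $g\in C_c^\infty(\D)$ in a Fourier series on $[-2,2]^2$, and multiply by a cutoff in $C_c^\infty(B(0,2))$ which equals $1$ on $\D$. For the norm $\tilde N$ of $\tilde\xi$ we obtain
\[
\E[\tilde N^\alpha]\le C\sum_{k\in\mathbb Z^2}(1+|k|)^{(m_0-m)\alpha},
\]
which is finite if $m>3m_0$. By Fubini's theorem, the expectation stays finite when $\xi'$ is replaced by a suitable deterministic distribution. That distribution has finite order on $\D$, and the lemma follows.
\end{proof}

From now on $m$ is fixed, with $m>3\vee(1/\alpha)$ for this $\alpha$. It may depend on the noise.

\section{Flows and conditional independence}\label{sec:flows}

In this section we assume (i), (iii), and that some pair $D'\subsetneq D$, round or not, has a harmonic coupling. By (iii) we may take $D=\D$. Let $F:\D\to D'$ be a conformal bijection, and set $M(g)=\E[e^{i(h^\D,\Delta g)}]$. Since $\Delta(g\circ f)=|f'|^2(\Delta g)\circ f$ for holomorphic $f$, our assumptions give
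\begin{equation}\label{eq:inv}
M(g\circ\Theta^{-1})=M(g)\qquad\text{for }g\in C_c^\infty(\D)\text{ and }\Theta\in\mathrm{Aut}(\D)\cup\{F\}.
\end{equation}

Let $v$ be holomorphic on an open set $O$, and let $\Phi^v_t$ be the flow of $\dot z=v(z)$. We say that $v$ \textbf{preserves} $M$ if $M(g\circ(\Phi_t^v)^{-1})=M(g)$ whenever $g\in C_c^\infty(O)$, $t\in\R$, and the flow from each point of $\supp g$ exists in $O$ up to time $t$. This property passes to locally uniform limits of vector fields. Indeed, the flows then converge uniformly near $\supp g$, so the transported test functions converge in $C_c^\infty$.

\begin{lemma}\label{lem:lie}
Every polynomial of degree at most two preserves $M$. If the pair is not round, then every polynomial does.
\end{lemma}

\begin{proof}
Let $\g$ be the set of holomorphic functions on $\D$ that preserve $M$. It is closed, and it is a real vector space by the product formula $\Phi_t^{v+w}=\lim_n(\Phi^v_{t/n}\circ\Phi^w_{t/n})^n$. By \eqref{eq:inv}, it contains the Lie algebra of $\mathrm{Aut}(\D)$,
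\[
\s=\{a+ibz-\bar az^2:a\in\C,\ b\in\R\},
\]
and it is stable under $v\mapsto\Theta^*v=(v\circ\Theta)/\Theta'$ for $\Theta\in\mathrm{Aut}(\D)\cup\{F\}$. Differentiating along one-parameter subgroups gives $[\s,\g]\subset\g$, where $[v,w]=vw'-wv'$.

Suppose that the pair is round, so that $F$ is M\"obius. Then $F^*\s\neq\s$, because $F^*\s$ consists of the M\"obius vector fields tangent to the circle $F^{-1}(\partial\D)\ne\partial\D$. The polynomials of degree at most two form the space $\s\oplus i\s$, so $\g\cap i\s\neq\{0\}$. Since $\s$ is a simple Lie algebra, it follows that $i\s\subset\g$.

Suppose that the pair is not round. If $F^*\s$ consisted of polynomials of degree at most two, then so would its complex span, which contains $1/F'$, $F/F'$ and $F^2/F'$. Then $F$ would be rational with $F^2$ of degree at most two, so $F$ would be M\"obius. Hence some $v\in\g$ has a non-zero Taylor coefficient of order $k\ge3$. Whenever this happens we have $\C z^k\subset\g$: integrate $e^{-i\theta}v(e^{i\theta}z)$ against $\cos((k-1)\theta+\theta_0)$, for arbitrary $\theta_0$. The identity
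\[
[1-z^2,cz^k]=ckz^{k-1}-c(k-2)z^{k+1}
\]
then gives $\C z^{k+1}\subset\g$, and so also $\C z^{k-1}\subset\g$. By induction, $\C z^j\subset\g$ for all $j\ge2$. Subtracting elements of $\s$ gives the constants, and $[1-z^2,c]=2cz$ gives the rest.
\end{proof}

In particular, $M$ is invariant under dilations. We may therefore extend it to $C_c^\infty(\C)$ by setting $M(g)=M(g(R\,\cdot))$ for any large $R$. The extension is the characteristic functional of a random distribution $\xi$ on $\C$, whose restriction to $\D$ has the law of $\Delta h^\D$. By scaling, Lemma \ref{lem:lie} holds on $\C$.

A M\"obius map with no pole in $\D$ is an affine map composed with
\[
S_b(z)=\frac z{1-bz},\qquad|b|\le1,
\]
and $S_{tb}$ is the flow of $bz^2$. So $\xi$ has property (a) of a M\"obius noise.

\begin{prop}\label{prop:definetti}
Suppose that the pair is not round, and let $\mathcal I$ be the $\sigma$-algebra of translation invariant events. Then the conditional law of $\xi$ given $\mathcal I$ is a.s.\ that of a M\"obius noise.
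\end{prop}

\begin{proof}
Write $e(g)=e^{i\xi(g)}$, $\hat e(g)=\E[e(g)\,|\,\mathcal I]$ and $g^a=g(\cdot-a)$. By the mean ergodic theorem, the average of $e(g^a)$ over $a$ in a disc tends to $\hat e(g)$ in $L^2$ as the radius tends to infinity. By stationarity, this is uniform in the centre.

Let $O$ be a finite union of disjoint bounded convex open sets, and let $v$ be holomorphic on $O$. Let $g\in C_c^\infty(O)$, and let $\tilde g=g\circ(\Phi_t^v)^{-1}$ for a time $t$ up to which the flow exists on $\supp g$. We claim that
\begin{equation}\label{eq:cond}
\hat e(\tilde g)=\hat e(g)\quad\text{a.s.}
\end{equation}
Take $k\in C_c^\infty(\C)$. For large $|a|$, extend $v$ by zero on a disc that contains $\supp k^a$ and is disjoint from $O$. By Runge's theorem the extension is a locally uniform limit of polynomials, so it preserves $M$. Thus $\E[e(\tilde g)e(k^a)]=\E[e(g)e(k^a)]$. Averaging over $a$ gives
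\[
0=\E[(e(\tilde g)-e(g))\hat e(k)]=\E[(\hat e(\tilde g)-\hat e(g))e(k)].
\]
The variables $e(k)$ span a dense subspace of $L^2$, so \eqref{eq:cond} follows.

Taking $v$ of degree at most two on a large disc gives the identities in (a) for the conditional law. For (b), let $g_1$ and $g_2$ be supported on opposite sides of a line. Let $O$ be a large disc minus this line. Take $v=0$ on the side of $g_1$ and $v=a$ on the side of $g_2$, where $a$ is any vector pointing into that side. Then \eqref{eq:cond} gives $\hat e(g_1+g_2)=\hat e(g_1+g_2^a)$. Averaging over $a$ gives $\hat e(g_1+g_2)=\hat e(g_1)\hat e(g_2)$ a.s.

Finally, the characteristic functional of a regular conditional law is sequentially continuous. So countably many of these identities imply all of them.
\end{proof}

\section{Singularities and moments}

In this section $\xi$ is a M\"obius noise, $\alpha$ is admissible, and $s\in(1/\alpha,m)$ is not an integer. Constants may depend on $m,\alpha,s$ and the law of $\xi$.

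\subsection{One exceptional point}

With $L=10^4$, set
\[
T=\sup\big\{r^s\big(N(y,r)\wedge N(y',r)\big):\ |y|,|y'|,r\le L,\ \ 10r\le|y-y'|\le Lr\big\}.
\]
Call $(y,r)$ \textbf{large} if $N(y,r)>Tr^{-s}$. If $(y,r)$ and $(y',r)$ are as in the supremum, then they are not both large. The size of $\xi$ around a point $x$, with $x$ itself excluded, is measured by
\[
A_\ell(x)=\sup_{0<|y-x|\le\ell}|y-x|^s\,N(y,|y-x|/2),\qquad A(x)=A_{60}(x).
\]

\begin{lemma}\label{lem:chain}
We have $\P(T>R)\le CR^{-2\alpha}$. Moreover, a.s., either $N\le CT$ or there is an $x\in B(0,2)$ with $A(x)\le CT$.
\end{lemma}

\begin{proof}
Each $B(y,r)$ lies in a disc of dyadic radius $\rho\in[3r/2,3r)$ with centre in $(\rho/10)\mathbb Z^2$. The pairs in the definition of $T$ give rise to $O(\rho^{-2})$ pairs of disjoint discs of this kind for each $\rho$. By independence, and since $s\alpha>1$,
\[
\P(T>R)\le C\sum_{\rho\le3L}\rho^{-2}(R\rho^{-s})^{-2\alpha}\le CR^{-2\alpha}.
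\]

Set $r_n=10^{1-n}$ and $x_0=0$. If there is a point $y$ with $|y-x_n|\le10r_n$ and $(y,r_{n+1})$ large, let $x_{n+1}$ be such a point. Otherwise let $x_{n+1}=x_n$. In both cases, $(y,r_{n+1})$ is not large provided that
\[
|y-x_{n+1}|\ge10r_{n+1},\quad\text{and either }|y-x_n|\le10r_n\text{ or }|y-x_{n+1}|\le20r_{n+1}.
\]
The points $x_n$ converge to a point $x$ with $|x-x_n|\le12r_n$.

Given $y\in B(0,100)\setminus\{x\}$, take the largest $n$ with $|y-x_n|\le20r_n$. Then $8r_{n+1}\le|y-x|\le32r_n$. If $|y-x_n|\le10r_n$, then $(y,r_{n+1})$ is not large. Otherwise $n\ge1$ and $(y,r_n)$ is not large. So in each case $(y,r)$ is not large for some $r$ comparable to $|y-x|$. By \eqref{eq:cover}, we get $N\le CT$ if $|x|\ge2$, and $A(x)\le CT$ if $|x|<2$.
\end{proof}

\subsection{Multipoles}

Fix a radial $\chi\in C_c^\infty(B(0,4))$ equal to $1$ on $B(0,3)$, and let $\chi_{x,r}=\chi((\cdot-x)/r)$. We extend $\xi$ linearly to complex test functions. Writing $w=z-x$, define the \textbf{multipoles}
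\[
\mu_{jl}(x,r)=\xi(\chi_{x,r}\,w^j\bar w^l),\qquad j+l\le m,\quad r\le1.
\]
By \eqref{eq:cover},
\begin{equation}\label{eq:annulus}
|\mu_{jl}(x,r)-\mu_{jl}(x,r/2)|\le CA_{4r}(x)\,r^{j+l-s}.
\end{equation}
Suppose that $P$ is smooth and that its derivatives of order at most $m$ vanish at $x$. Then $\chi_{x,r}P\to0$ in $C^m$ as $r\to0$. Summing over dyadic annuli and using $m>s$, we get
\begin{equation}\label{eq:flat}
|\xi(\chi_{x,1}P)|\le CA(x)\|P\|_{C^m(B(x,4))}.
\end{equation}
Apply this to a test function minus its Taylor polynomial at $x$, and rescale. This gives
\begin{equation}\label{eq:taylor}
N(x,3r)\le CA(x)r^{-s}+C\sum_{j+l\le m}r^{-j-l}|\mu_{jl}(x,r)|,\qquad r\le1.
\end{equation}
For a sufficiently large constant $C_0$, define
\[
q_{jl}(R)=\P\big(\exists x\in B(0,2):\ A(x)\le R,\ |\mu_{jl}(x,1)|\ge C_0R\big).
\]
Lemma \ref{lem:chain} and \eqref{eq:taylor} with $r=1$ give our basic inequality:
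\begin{equation}\label{eq:doubling}
\P(N>CR)\le CR^{-2\alpha}+\sum_{j+l\le m}q_{jl}(R).
\end{equation}

\begin{lemma}\label{lem:low}
Let $k=(j\wedge1)+(l\wedge1)$, and suppose that $k<s$. Then $q_{jl}(R)=O(R^{-\gamma})$ for every $\gamma\in(0,2\alpha)$ with $k\gamma<2$.
\end{lemma}

\begin{proof}
\emph{Step 1: $j,l\in\{0,1\}$.} Here $k=j+l$. We prove the bound for
\[
p(R)=\P\big(\exists x\in B(0,3):\ A_{30}(x)\le R,\ |\mu_{jl}(x,1)|\ge C_1R\big),
\]
where $C_1$ is a large constant. Let $\eps$ be small, with $2\eps^{s-k}\le1$, and put $\lambda=2\eps^{-k}$. Choose at least $c\eps^{-2}$ points $y_i\in\D$ at mutual distances at least $20\eps$. By scale and translation invariance, each event
\[
E_i=\big\{\exists x\in B(y_i,3\eps):\ A_{30\eps}(x)\le2\eps^{s-k}R,\ |\mu_{jl}(x,\eps)|\ge2C_1R\big\}
\]
has probability $p(\lambda R)$. On $E_i$ we have $N(y_i,7\eps)\ge c_\eps R$.

Cover the annulus $\{10\eps\le|z-y_i|\le50\}$ by finitely many discs $B(y,\eps/2)$ centred in it. Each $N(y,\eps)$ is independent of $N(y_i,7\eps)$. Fix $\delta>0$, small in terms of $\eps$. Outside an event of probability at most $C_\eps R^{-2\alpha}$, at most one $E_i$ occurs, and if $E_i$ occurs then all the corresponding $N(y,\eps)$ are at most $\delta R$.

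In that case the point $x$ given by $E_i$ satisfies $A_{30}(x)\le R$. Moreover, by \eqref{eq:cover},
\[
|\mu_{jl}(x,1)-\mu_{jl}(x,5\eps)|\le R,\qquad|\mu_{jl}(x,5\eps)-\mu_{jl}(x,\eps)|\le CA_{30\eps}(x)\eps^{k-s}\le2CR,
\]
with $C$ independent of $\eps$. If $C_1\ge2C+1$, it follows that $|\mu_{jl}(x,1)|\ge C_1R$. We have shown that
\[
c\eps^{-2}p(\lambda R)\le p(R)+C_\eps R^{-2\alpha}.
\]
Since $k\gamma<2$, we can choose $\eps$ so that $\eps^2\lambda^\gamma\le c/2$. Iterating then shows that $R^\gamma p(R)$ is bounded.

\emph{Step 2: general $j,l$.} Put $j'=j\wedge1$ and $l'=l\wedge1$. For $b$ in a small neighbourhood of $0$, the field $\xi^b(g)=\xi(g\circ S_b)$ has the law of $\xi$ on $B(0,100)$. We mark its quantities with a superscript $b$. Let $|x|\le2$, and put
\[
x^b=S_b(x)\in B(0,3),\qquad P_b=(S_b-x^b)^{j'}\,\overline{(S_b-x^b)}^{\,l'}.
\]
Since $S_b$ is close to the identity, \eqref{eq:cover} gives
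\[
A_{30}^b(x^b)\le CA(x),\qquad|\mu^b_{j'l'}(x^b,1)-\xi(\chi_{x,1}P_b)|\le CA(x).
\]
With $\beta=b/(1-bx)$ we have
\[
S_b(z)-x^b=(1-bx)^{-2}\sum_{n\ge1}\beta^{n-1}w^n.
\]
Monomials in $\beta$ and $\bar\beta$ are linearly independent on any open set. So $w^j\bar w^l$ agrees up to order $m$ at $x$ with a linear combination of the $P_b$. By compactness, finitely many values of $b$ suffice for all $|x|\le2$, with bounded coefficients. By \eqref{eq:flat},
\[
|\mu_{jl}(x,1)|\le CA(x)+C\max_b|\mu^b_{j'l'}(x^b,1)|.
\]
If $C_0$ is large, the event defining $q_{jl}(R)$ therefore implies the event of Step 1, with indices $(j',l')$ and at level $CR$, for one of finitely many fields $\xi^b$.
\end{proof}

\subsection{Singularities}

Let $c_{jl}(x)=\lim_{i\to\infty}\mu_{jl}(x,2^{-i})$ when the limit exists. We call $x$ a \textbf{singularity of type $(j,l)$} if it exists and is not zero. By \eqref{eq:annulus}, if $j+l>s$ and $A(x)<\infty$, then the limit exists and, for dyadic $r\le1$,
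\begin{equation}\label{eq:polar}
|\mu_{jl}(x,r)-c_{jl}(x)|\le CA_{4r}(x)\,r^{j+l-s}.
\end{equation}

\begin{lemma}\label{lem:sing}
Let $n=j+l>s$.
\begin{enumerate}[(a)]
\item A.s., every singularity $x\in B(0,2)$ of type $(j,l)$ has $A(x)<\infty$. There is a constant $C_2$ such that $A(x)\le CT$ if $|c_{jl}(x)|\ge C_2T$.
\item If there are a.s.\ no singularities of type $(j,l)$, then $q_{jl}\equiv0$. Otherwise, we have $\limsup_{R\to\infty}R^{2/n}q_{jl}(R)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Call a dyadic $r\le1$ \emph{visible} if $|\mu_{jl}(x,r)|\ge|c_{jl}(x)|/2$. All small $r$ are visible. If $r$ is visible, then $N(x,4r)\ge c|c_{jl}(x)|r^{-n}$. So $(x,4r)$ is large, provided that $r$ is small enough or that $|c_{jl}(x)|\ge C_2T$. In that case no $(y,4r)$ with $40r\le|y-x|\le400r$ is large. If this holds for all dyadic $r\le\rho$, then \eqref{eq:cover} gives $A_{200\rho}(x)\le CT$. In particular, $A(x)<\infty$.

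Now suppose that $|c_{jl}(x)|\ge C_2T$, and that all dyadic $r\le\rho$ are visible, where $\rho\le1/2$ is dyadic. By \eqref{eq:polar}, $|\mu_{jl}(x,2\rho)-c_{jl}(x)|\le CT$, with $C$ independent of $\rho$. So $2\rho$ is visible if $C_2\ge2C$. By induction all dyadic $r\le1$ are visible, and $A(x)\le CT$.

(b) The first claim follows from \eqref{eq:polar}, since $C_0$ is large. For the second, we use (a) and stationarity. For some $K$, with positive probability, there is an $x\in\D$ with $A(x)\le K$ and $|c_{jl}(x)|\ge1/K$. Cover $\D$ by $O(\eps^{-2})$ discs of dyadic radius $\eps$, and rescale. We find that, with probability at least $c\eps^2$, there is an $x\in\D$ with $A(x)\le K\eps^{-s}$ and $|c_{jl}(x)|\ge\eps^{-n}/K$. By \eqref{eq:polar}, $q_{jl}(\eps^{-n}/(2KC_0))\ge c\eps^2$ for small $\eps$.
\end{proof}

A singularity $x$ of type $(1,1)$ is called an \textbf{atom}, and its \textbf{weight} is $c_{11}(x)/4$.

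\begin{prop}\label{prop:atoms}
Every $\alpha<1$ is admissible. A.s., there are no singularities with $2\le j+l\le m$ other than those of type $(1,1)$. Moreover, a.s., a point $x$ is an atom of weight $a\ne0$ if and only if the norms $N(x,r)$ of the distribution $\xi-a\Delta\delta_x$ are $O(r^{-3/2})$ as $r\to0$.
\end{prop}

\begin{proof}
Take $s>2$. By \eqref{eq:doubling} and Lemma \ref{lem:low}, if $\alpha$ is admissible then so is every $\gamma<(2\alpha)\wedge1$. Iterating from Lemma \ref{lem:apriori} proves the first claim.

Now take $s=3/2$ and $\alpha\in(2/3,1)$. For $j+l\ge3$ we have $q_{jl}(R)\le\P(N(0,6)\ge cR)=O(R^{-\alpha})$, and $\alpha>2/(j+l)$. For the types $(2,0)$ and $(0,2)$, Lemma \ref{lem:low} applies with $k=1$ and some $\gamma>1$. So Lemma \ref{lem:sing}(b) excludes all these types.

At an atom we have $A(x)<\infty$. Subtracting $a\Delta\delta_x$ cancels $c_{11}(x)$, and changes neither $A(x)$ nor the other multipoles. The bound on the norms then follows from \eqref{eq:annulus}, \eqref{eq:taylor} and \eqref{eq:polar}. Conversely, this bound implies that $\mu_{11}(x,r)=4a+O(r^{1/2})$.
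\end{proof}

Singularities of type $(1,0)$ are consistent with all the estimates so far. To exclude them we use a covariance bound.

\begin{lemma}\label{lem:cov}
Suppose that some $\alpha>3/2$ is admissible, and let $Y=\xi(\chi\,\Re z)$. Then $\xi$ is centred, and $|\E[YW]|\le C\,\E[W^2]^{1/2}$ for every bounded function $W$ of the restriction of $\xi$ to $\D$.
\end{lemma}

\begin{proof}
The mean of $\xi$ is translation invariant, so it is a multiple of $g\mapsto\int g$. By scale invariance it vanishes. By independence, $K(g)=\E[\xi(g)W]$ is therefore a distribution supported in $\overline\D$, and $K(\Re z)=\E[YW]$.

Divide $[0,1]^2$ into $n^2$ equal squares with centres $y_i$. Let $W_i$ be the copy of $W$ obtained by rescaling $\xi$ in $B(y_i,1/(2n))$, and let $\Sigma=\sum_i(W_i-\E[W])$. The $W_i$ are independent, so $\E[\Sigma^4]=3n^4\mathrm{Var}(W)^2+O(n^2)$. For every test function $g$,
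\[
\E[\xi(g)\Sigma]=\sum_iK\big(g(y_i+\cdot/(2n))\big).
\]
By H\"older's inequality, the left side is at most $\|\xi(g)\|_{L^{4/3}}\|\Sigma\|_{L^4}$ in absolute value. Taking $g=\chi$ gives $n^2K(1)=O(n)$, so $K(1)=0$. Taking $g=\chi\Re z$ then gives $(n/2)|K(\Re z)|\le\|Y\|_{L^{4/3}}\|\Sigma\|_{L^4}$. Divide by $n$ and let $n\to\infty$.
\end{proof}

\begin{prop}\label{prop:moments}
If $\xi$ a.s.\ has no atoms, then $N$ has moments of all orders.
\end{prop}

\begin{proof}
Take $s=3/2$ and $\alpha$ close to $1$. By Lemma \ref{lem:sing}(b) and Proposition \ref{prop:atoms}, only the terms with $j+l\le1$ remain in \eqref{eq:doubling}. By Lemma \ref{lem:low}, every $\alpha<2$ is admissible.

Now take $s=3/4$ and $\alpha=19/10$, and suppose that singularities of type $(1,0)$ occur with positive probability. Let $W_i$ be the indicator of the event that $\Re c_{10}(x)>2^i$ for some $x\in\D$. By rotation invariance, and the covering argument in Lemma \ref{lem:sing}(b), we have $\E[W_i]\ge c4^{-i}$ for large $i$. Hence
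\[
V_n:=\sum_{i=1}^n4^i\,\E[W_i]\to\infty.
\]

Put $R=2^i$ and fix a small $\delta>0$. If $W_i=1$ and $T\le\delta R$, then the point $x$ in question has $A(x)\le C\delta R$ by Lemma \ref{lem:sing}(a). Since $\chi-\chi_{x,1}$ vanishes on $B(x,2)$, \eqref{eq:cover} and \eqref{eq:polar} give
\[
Y=\Re\big(c_{10}(x)+x\mu_{00}(x,1)\big)+O(A(x)).
\]
We control $T$ by Lemma \ref{lem:chain}, and $\mu_{00}$ by Lemma \ref{lem:low} with $k=0$. It follows that $W_i=1$ implies $Y\ge R/2$, outside an event of probability $O(R^{-7/2})$. As $Y\in L^{3/2}$, H\"older's inequality gives
\[
\E[YW_i]\ge\tfrac R2\,\E[W_i]-CR^{-7/6}.
\]
So $W=\sum_{i=1}^n2^iW_i$ satisfies $\E[YW]\ge V_n/2-C$. Also $W^2\le4\sum_{i=1}^n4^iW_i$, so $\E[W^2]\le4V_n$. This contradicts Lemma \ref{lem:cov}.

Thus there are no singularities of type $(1,0)$, nor of the conjugate type $(0,1)$. With $s=3/4$, only $q_{00}$ now remains in \eqref{eq:doubling}. By Lemma \ref{lem:low}, if $\alpha>4/3$ is admissible then so is every $\gamma<2\alpha$. The result follows by iteration.
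\end{proof}

\section{A characterisation of M\"obius noises}

\begin{prop}\label{prop:noise}
If $\xi$ is a M\"obius noise, then there are constants $\sigma,c_+,c_-\ge0$ such that
\begin{equation}\label{eq:noise}
\E[e^{i\xi(g)}]=\exp\Big(-\frac{\sigma^2}2\int|\nabla g|^2-\frac\pi2(c_++c_-)\int|\Delta g|-i(c_+-c_-)\int\Delta g\,\log|\Delta g|\Big).
\end{equation}
\end{prop}

We begin with the case in which there are no atoms.

\begin{lemma}\label{lem:gauss}
A M\"obius noise with a.s.\ no atoms satisfies \eqref{eq:noise} with $c_+=c_-=0$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:moments}, the joint cumulant $\kappa_n$ of $\xi(g_1),\dots,\xi(g_n)$ defines a distribution on $\C^n$. We know that $\kappa_1=0$. Points that are not all equal can be split into two groups by a line, so $\kappa_n$ is supported on the diagonal.

By translation invariance, $\kappa_n$ is the integral along the diagonal of a constant coefficient differential operator applied to $g_1\otimes\dots\otimes g_n$. The symbol is a symmetric polynomial on $\{k_1+\dots+k_n=0\}$, and by scale invariance it is homogeneous of degree two. Such a polynomial has the form $\sum_iQ(k_i)$, because $\sum_{i\ne j}B(k_i,k_j)=-\sum_iB(k_i,k_i)$ on this subspace for any bilinear $B$. By rotation invariance,
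\[
\kappa_n(g_1,\dots,g_n)=a_n\sum_i\int\Delta g_i\prod_{j\neq i}g_j
\]
for some constants $a_n$. In particular, $\E[\xi(g)^2]=\sigma^2\int|\nabla g|^2$ for some $\sigma\ge0$.

Let $n\ge3$. Take $g_2=\dots=g_n=g\ge0$ with $g\ne0$, and take $g_1=1$ near $\supp g$. Then $\kappa_n=-a_n(n-1)(n-2)\int g^{n-3}|\nabla g|^2$. With a logarithmic cutoff we can make $\int|\nabla g_1|^2$, and hence $\E[\xi(g_1)^2]$, arbitrarily small. So $a_n=0$ by the Cauchy--Schwarz inequality. Thus every $\xi(g)$ has Gaussian moments, and is Gaussian.
\end{proof}

For a general M\"obius noise, let $\Pi$ be the set of pairs $(x,a)$ such that $x$ is an atom of weight $a$. The atoms in an open set depend only on the restriction of $\xi$ to that set. By Proposition \ref{prop:atoms}, if $S$ is a M\"obius map, then the field $g\mapsto\xi(g\circ S)$ has atoms and weights
\begin{equation}\label{eq:covariant}
(S(x),|S'(x)|^2a),\qquad(x,a)\in\Pi.
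\end{equation}

\begin{lemma}\label{lem:poisson}
The set $\Pi$ is a Poisson process with intensity \eqref{eq:intensity}, for some $c_\pm\ge0$. Let
\[
\zeta(g)=\lim_{\eta\to0}\sum_{(x,a)\in\Pi,\ |a|>\eta}a\,\Delta g(x),
\]
so that $\zeta$ has the law of $\Delta Z$. Then $\xi-\zeta$ is a M\"obius noise with a.s.\ no atoms.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sing}(a) and \eqref{eq:polar}, with $s=3/2$, all atoms in $B(0,2)$ have $|a|\le C(T+N(0,6))$. So for some $\eta$, with positive probability, no atom in $[0,1]^2$ has $|a|>\eta$. Let $p_n$ be the probability that an open square of side $1/n$ contains such an atom. By independence, $(1-p_n)^{n^2}$ is bounded below, so $p_n=O(n^{-2})$. The open squares of three shifted grids cover the plane. By Fatou's lemma, the expected number of such atoms in a bounded set is finite. By scaling, this holds for every $\eta>0$.

By stationarity, a given line a.s.\ contains no atom. So the parts of $\Pi$ above disjoint dyadic squares, and hence above disjoint Borel sets, are independent. A marked point process with independent increments and no fixed points is Poisson \cite[Theorem 12.10]{Kal02}. Invariance under translations and under $(x,a)\mapsto(\lambda x,\lambda^2a)$ forces the intensity to be \eqref{eq:intensity}. No compensation is needed in the definition of $\zeta$, since $\int\Delta g=0$.

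Clearly $\xi-\zeta$ has property (b) of a M\"obius noise. For (a), it suffices to check that the construction of $\zeta$ commutes with M\"obius maps. By \eqref{eq:covariant}, applying $S$ only replaces the cutoff $|a|>\eta$ by $|S'(x)|^2|a|>\eta$. The resulting change in the sum has variance $O(\eta)$ and mean
\[
(c_+-c_-)\int\log|S'|^2\,\Delta g=0,
\]
as required.

It remains to show that $\xi-\zeta$ has no atoms. We prove that a.s., for all $x$ simultaneously, the limit $c_{11}(x)$ for $\zeta$ exists, and equals $4a$ if $(x,a)\in\Pi$ and $0$ if $x$ is not an atom of $\xi$. Let $f=\Delta(\chi|z|^2)$, so that $f(0)=4$ and $\int f=0$. The multipole $\mu_{11}(x,r)$ of $\zeta$ is $\sum_{(x',a)\in\Pi}af((x'-x)/r)$. We let $x$ range over a bounded set, take $r$ dyadic, and split the sum at $|a|=\sqrt r$.

The part with $|a|\le\sqrt r$ is centred and has variance $O(r^{5/2})$. The same holds for its derivatives in the variable $x/r$. By Sobolev embedding, its supremum over a square of side $r$ has second moment $O(r^{5/2})$. Summing over $O(r^{-2})$ squares and over $r$ shows that this part a.s.\ tends to zero uniformly.

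The expected number of pairs of atoms in a bounded set, with $|a|>\sqrt r$ and within distance $8r$ of each other, is $O(r)$. By the Borel--Cantelli lemma, for all small $r$ the remaining part has at most one non-zero term, whatever $x$ is. If $(x,a)\in\Pi$, this term is eventually $4a$. If $x$ is not an atom, it tends to zero, since the atoms with $|a|>\eta$ are locally finite for each $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:noise}]
By Lemmas \ref{lem:gauss} and \ref{lem:poisson}, $\xi'=\xi-\zeta$ is centred and Gaussian, with variance $\sigma^2\int|\nabla g|^2$. We need only show that it is independent of $\Pi$. Consider the joint cumulant of
\[
\xi'(g_1),\dots,\xi'(g_n),\ \Pi(E_1),\dots,\Pi(E_l),\qquad n,l\ge1,
\]
where each $E_i$ is a Borel set on which $|x|$ and $1/|a|$ are bounded. All these variables have exponential moments, so it is enough to show that every such cumulant vanishes.

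It does vanish if $\supp g_1$ is at positive distance from the projection of $E_1$ to $\C$. Indeed, by multilinearity we may assume that all $n+l$ arguments are carried by sets whose diameters are much smaller than this distance. A line then splits them into two independent groups.

In general, split $E_1$ into its parts $E_1^Q$ above $O(\eps^{-2})$ squares $Q$ of side $\eps$, with centres $y_Q$. In the term containing $\Pi(E_1^Q)$, we may replace $g_1$ by any function that agrees with it near $\overline Q$. We choose
\[
g_Q=(g_1-g_1(y_Q))\chi_{y_Q,\eps}+g_1(y_Q)\psi_Q,
\]
where $\psi_Q$ is a logarithmic cutoff equal to $1$ near $\overline Q$, with $\int|\nabla\psi_Q|^2\le\eps^2$. Then each $L^p$ norm of $\xi'(g_Q)$ is $O(\eps)$, while the $L^{3/2}$ norm of $\Pi(E_1^Q)$ is $O(\eps^{4/3})$. By H\"older's inequality, each term is $O(\eps^{7/3})$. So the cumulant is $O(\eps^{1/3})$, and therefore zero.
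\end{proof}

\section{Conclusion of the proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
The right side of \eqref{eq:noise} is unchanged when $g$ is replaced by $g\circ f$, for any conformal map $f$. This is clear for the first two terms. The integral in the third changes by $\int\Delta(g\circ f)\log|f'|^2$, which is zero. On $C_c^\infty(D)$, the right side of \eqref{eq:noise} is the characteristic functional of $\Delta(\sigma h^D_{\gff}+Z)$.

Assume (1). By Propositions \ref{prop:definetti} and \ref{prop:noise}, the law of $\Delta h^\D$ is a mixture of the laws \eqref{eq:noise}. The parameters are measurable, since they can be read off from the conditional characteristic functional. By (iii), the same mixture describes $\Delta h^D$ for every $D$. So we can couple $h^D$ with $\sigma h^D_{\gff}+Z$ in such a way that their Laplacians agree, which gives (3).

Assume (3). By (iii), the laws of all the $\Delta h^D$ are again given by one mixture. So the restriction of $\Delta h^D$ to $D'$ has the law of $\Delta h^{D'}$, which gives (2). Clearly (2) implies (1).
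\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The fields $\sigma h^D_{\gff}$ satisfy Assumptions \ref{ass} because the GFF does. Conversely, write $h^\D=\sigma h^\D_{\gff}+Z+u$ as in Proposition \ref{prop:main}. Let $\phi_n$ be as in (ii). Passing to a subsequence, we may assume that their supports are disjoint. By the mean value property, $(u,\phi_n)=u(0)$ for all $n$. Hence
\[
\big|\E[e^{i(h^\D,\phi_n-\phi_{n+1})}]\big|\le\E[e^{-\pi(c_++c_-)}].
\]
The left side tends to $1$, so $c_+=c_-=0$ a.s., and $Z=0$.

Both $(h^\D,\phi_n)$ and $(h^\D_{\gff},\phi_n)$ tend to zero in probability, so $u(0)=0$ a.s. By (iii), the same argument applies to the images of the $\phi_n$ under any automorphism of $\D$. Thus $u(z)=0$ a.s.\ for each $z$, and $u\equiv0$. The result for general $D$ follows from (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dmp}]
We may take $D=\D$. Suppose first that the pair is not round. Then Theorem \ref{thm:main} applies, and we must show that $\sigma$ is constant. Let $\mathcal L(x)=\E[e^{-\sigma^2x/2}]$. Take non-zero $\phi,g\in C_c^\infty(D')$ with $\phi\ge0$, and set $\phi_t=\phi+t\Delta g$. Since $G_\D-G_{D'}$ is positive and harmonic in each variable, the number
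\[
d=G_\D(\phi_t,\phi_t)-G_{D'}(\phi_t,\phi_t)
\]
is positive and does not depend on $t$. The variable $(\varphi_\D^{D'},\phi_t)$ does not depend on $t$ either, while $G_{D'}(\phi_t,\phi_t)$ takes all large values. By the independence in \eqref{eq:dmp}, $\mathcal L(x+d)/\mathcal L(x)$ is constant for large $x$. So $\mathcal L(x)\mathcal L(x+2d)=\mathcal L(x+d)^2$. This is the case of equality in the Cauchy--Schwarz inequality, and it forces $\sigma$ to be constant.

Suppose now that $D'$ is a disc. The field $\xi$ of Section \ref{sec:flows} has property (a) of a M\"obius noise. By \eqref{eq:dmp}, its restrictions to $D'$ and to $\D\setminus\overline{D'}$ are independent. Let $g_1$ and $g_2$ be supported on opposite sides of a line. Contract both strongly towards a point of the line, and then apply a M\"obius map that sends the line to $\partial D'$ and this point to a point of $\partial D'\cap\D$. This shows that $\xi(g_1)$ and $\xi(g_2)$ are independent. So $\xi$ is itself a M\"obius noise, and \eqref{eq:noise} holds with deterministic parameters. We conclude as in the two proofs above.
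\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:round}]
We use the scale invariant random balls model; see \cite{BEK,FK}. Let the discs $B_i=B(x_i,r_i)$ form a Poisson process with intensity $r^{-3}\,dx\,dr$, and give them independent uniform signs $\epsilon_i$. Set
\[
\xi_0(g)=\sum_i\epsilon_iI_g(B_i),\qquad I_g(B)=\int_B\Delta g.
\]
The number $I_g(B)$ is the flux of $\nabla g$ through $\partial B$. It is $O(r^2\wedge1)$, and it vanishes unless $\partial B$ meets $\supp g$. So $I_g^2$ and $I_g^4$ are integrable for the intensity, and the sum converges in $L^2$. By Plancherel's theorem and scaling, $\E[\xi_0(g)^2]=c\int|\nabla g|^2$ with $c>0$. The intensity, viewed as a measure on circles, is M\"obius invariant, and the flux is conformally invariant up to sign. So $\xi_0$ has property (a) of a M\"obius noise.

Extend $\xi_0$ to $H_0^1(\D)$ by continuity in $L^2$, and put $(h^\D,\phi)=-\xi_0(G_\D\phi)$. This law is invariant under $\mathrm{Aut}(\D)$, so it defines a family satisfying (iii). It has the covariance of a multiple of the GFF, so (i) and (ii) hold. Since $(h^\D,\Delta g)=\xi_0(g)$, property (a) shows that $\Delta h^\D$ restricted to any disc $D'\subset\D$ has the law of $\Delta h^{D'}$. So every round pair has a harmonic coupling.

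If the family were of the form in Theorem \ref{thm:main}, then the law of $\xi_0(g)$ would depend only on $\int|\nabla g|^2$. By scaling, this would hold for all $g\in C_c^\infty(\C)$. Take $g\ne0$. For large $|a|$, the function $\tilde g=(g+g(\cdot-a))/\sqrt2$ has the same Dirichlet energy as $g$. The fourth cumulant of $\xi_0(g)$ is $\int I_g^4\,r^{-3}\,dx\,dr>0$. The measure of the set of circles that meet both $\supp g$ and $a+\supp g$ tends to zero as $|a|\to\infty$. So the fourth cumulant of $\xi_0(\tilde g)$ tends to half that of $\xi_0(g)$, which is a contradiction.
\end{proof}

\end{document}
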